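\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Simplicity of the Robin spectrum]{A short proof of simplicity for the desymmetrized Robin spectrum of the equilateral triangle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Rudnick and Wigman proved that for small positive Robin parameter, the spectrum of the equilateral triangle is simple apart from a systematic doubling. Their proof rests on a third order expansion of the eigenvalue curves which is uniform over the whole spectrum.

We give a short proof, using one exact identity and the convexity of two elementary functions. It also shows that the multiplicities are bounded for every positive Robin parameter. A refinement determines the largest interval of parameters on which the theorem holds.
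\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an equilateral triangle with inradius $r$. The Robin problem with constant parameter $\sigma>0$ asks for the nonzero solutions of
\[
\Delta f+\lambda f=0 \ \text{ in } T,\qquad \partial_\nu f+\sigma f=0\ \text{ on } \partial T,
\]
where $\partial_\nu$ is the outward normal derivative. The Neumann case $\sigma=0$ goes back to Lam\'e \cite{Lame}. In terms of the quadratic form
\begin{equation}\label{Q}
Q(u,v)=u^2+uv+v^2=\tfrac34(u+v)^2+\tfrac14(u-v)^2,
\end{equation}
its eigenvalues are $\Lambda_{m,n}(0)=\frac{4\pi^2}{27r^2}Q(m,n)$, with integers $m,n\ge0$.

For $\sigma>0$ the spectrum was found by McCartin \cite{McCartin}, whose result is as follows. For each pair of integers $m,n\geq 0$ there is a unique triple of angles $K,M,N\in[0,\pi/2)$ for which the numbers
\begin{equation}\label{xy}
x=\pi m+2M-N+K,\qquad y=\pi n+2N-M+K
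\end{equation}
satisfy the secular equations
\begin{equation}\label{secular}
x\tan M=y\tan N=(x+y)\tan K=3r\sigma ,
\end{equation}
and the Robin eigenvalues, listed with multiplicity, are
\begin{equation}\label{eigen}
\Lambda_{m,n}(\sigma)=\frac{4}{27r^2}\,Q(x,y),\qquad m,n\ge 0 .
\end{equation}
(In the notation of \cite{RW}, $K=-L$, $x=\pi\mu$ and $y=\pi\nu$.) The relation $\Lambda_{m,n}=\Lambda_{n,m}$ causes a systematic doubling. Keeping only the pairs with $m\le n$ gives the \emph{desymmetrized} spectrum.

Starting from this description, Rudnick and Wigman \cite{RW} studied the Robin--Neumann (RN) gaps and the multiplicities. Write $\lambda_1^\sigma\le\lambda_2^\sigma\le\cdots$ for the ordered eigenvalues. Their result on the gaps, which we recover along the way, is the following.

\begin{thm}[{\cite[Theorem 1.1 and \S3]{RW}}]\label{thm:gaps}
For $\sigma>0$ we have $0<\Lambda_{m,n}(\sigma)-\Lambda_{m,n}(0)<4\sigma/r$ for all $m,n\geq 0$, and $\lambda_k^\sigma-\lambda_k^0<4\sigma/r$ for all $k\geq 1$.
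\end{thm}

The larger part of their paper proves that there is some $\sigma_0>0$ such that the desymmetrized spectrum is simple whenever $0<\sigma<\sigma_0$ \cite[Theorem 1.5]{RW}. The difficulty is that the Neumann multiplicities are unbounded, and all of them have to break up on one common interval of parameters. Our main purpose is to give a short proof of this theorem, in a stronger form.

\begin{thm}\label{thm:main}
For $0<\sigma\le \pi^2/(27r)$ the desymmetrized spectrum is simple. More generally, for every $\sigma>0$ its multiplicities are at most $\lceil 27r\sigma/\pi^2\rceil$.
\end{thm}

The only earlier proof of simplicity that we know is the one in \cite[\S\S7--12]{RW}. It differentiates the secular equations three times in order to expand $\Lambda_{m,n}(\sigma)$ with an error $O(\sigma^3/m^4)$. It then shows that for lattice points on one ellipse $Q(m,n)=R^2$, the coefficients of $\sigma^2$ differ by $\gg 1/m^4$. The case $m=0$ needs its own analysis, and no value of $\sigma_0$ is given. The corresponding theorem for the square was proved by a similar expansion in \cite{RWrect}.

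Some restriction on $\sigma$ is necessary for simplicity, since McCartin \cite[\S8]{McCartin} observed further degeneracies for large $\sigma$. As a complement, which is not needed for Theorem~\ref{thm:main}, we find the best value of $\sigma_0$.

\begin{thm}\label{thm:sharp}
Let $a_*\in(0,\pi/2)$ solve $2a_*\tan a_*-a_*^2=\pi^2/3$, and put
\[
\sigma_*=\frac{2a_*\tan a_*}{3r}\approx\frac{1.51}{r}.
\]
The desymmetrized spectrum is simple for $0<\sigma\le\sigma_*$. It fails to be simple for a sequence of parameters decreasing to $\sigma_*$.
\end{thm}

To prove Theorem~\ref{thm:main} we keep $\sigma$ fixed and read the secular equations backwards: although $(x,y)$ is an implicit function of $(m,n)$, the pair $(m,n)$ is an explicit function of $(x,y)$. This gives an exact formula for the RN gap in terms of $(x,y)$. We show that it is strictly monotone along each arc $Q(x,y)=\mathrm{const}$, $0<x\le y$. Hence two equal Robin eigenvalues must come from different Neumann eigenvalues, and for small $\sigma$ those are too far apart.

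The exact formula comes from the computation in \cite[\S3]{RW}, on keeping the terms which are discarded there. The last step, which uses the integrality of $Q(m,n)$ and produces the constant $\pi^2/(27r)$, is as in \cite[\S7]{RW}. The new ingredient is the monotonicity. Its closest precedent is the proof by Gittins and Helffer \cite[Proposition 7.1]{GH} that two Robin eigenvalue curves of the square cross at most once. They also compare two nested pairs of frequencies with the same energy, but they use separation of variables and differentiate in $\sigma$.

\section{Background on the secular equations}

Fix $\sigma>0$, put $s=3r\sigma$, and define for $t>0$
\[
\theta(t)=\arctan\frac st,\qquad \psi(t)=s-t\,\theta(t).
\]

\begin{lem}\label{lem:convex}
The functions $\theta$ and $\psi$ are positive and convex, and have negative derivatives.
\end{lem}

\begin{proof}
Positivity follows from $0<\arctan u<u$ for $u>0$. The derivative $\theta'(t)=-s/(t^2+s^2)$ is negative and increasing. Next, $\psi''(t)=2s^3/(t^2+s^2)^2>0$, and $\psi'=-\theta-t\theta'$ tends to $0$ at infinity, so $\psi'<0$.
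\end{proof}

Let $0\le m\le n$. We call the point $(x,y)$ in \eqref{xy} the \emph{frequency} of $(m,n)$, and we always write $z=x+y$. By \eqref{secular}, $x$ and $y$ are positive and
\begin{equation}\label{angles}
M=\theta(x),\qquad N=\theta(y),\qquad K=\theta(z).
\end{equation}
Thus $(m,n)$ can be recovered from $(x,y)$ by \eqref{xy}, and so \emph{distinct pairs have distinct frequencies}. Moreover, the frequency lies in the sector
\[
\mathcal S=\{(x,y): 0<x\le y\}.
\]
Indeed, $x>y$ would give $N>M$, and then $y-x=\pi(n-m)+3(N-M)$ would be positive.

\section{An exact formula for the RN gaps: Proof of Theorem~\ref{thm:gaps}}

Define a positive function on $\mathcal S$ by
\begin{equation}\label{D}
\begin{split}
D(x,y)={}&3\big(\psi(x)+\psi(y)+\psi(z)\big)\\
&+\tfrac34\big(\theta(x)+\theta(y)+2\theta(z)\big)^2+\tfrac94\big(\theta(x)-\theta(y)\big)^2 .
\end{split}
\end{equation}

\begin{lem}\label{lem:identity}
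If $(x,y)$ is the frequency of $(m,n)$, then
\begin{equation}\label{identity}
Q(x,y)-\pi^2Q(m,n)=9s-D(x,y),
\end{equation}
and $0<D(x,y)<9s$.
\end{lem}

\begin{proof}
Put $\xi=2M-N+K$ and $\eta=2N-M+K$, so that $x=\pi m+\xi$ and $y=\pi n+\eta$. Since $2\xi+\eta=3(M+K)$ and $\xi+2\eta=3(N+K)$, for all real $u,v$ we have
\[
Q(u\pm\xi,v\pm\eta)=Q(u,v)\pm3\big(uM+vN+(u+v)K\big)+Q(\xi,\eta),
\]
where, by \eqref{Q},
\[
Q(\xi,\eta)=\tfrac34(M+N+2K)^2+\tfrac94(M-N)^2>0 .
\]
Take the minus sign and $(u,v)=(x,y)$. This gives \eqref{identity}, because $xM+yN+zK=3s-\psi(x)-\psi(y)-\psi(z)$ by \eqref{angles}. Taking the plus sign and $(u,v)=(\pi m,\pi n)$ gives $Q(x,y)>\pi^2Q(m,n)$, that is, $D(x,y)<9s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gaps}]
By symmetry we may take $m\le n$, and the first claim follows on multiplying \eqref{identity} by $4/(27r^2)$. The $k$ pairs which label $\lambda_1^0,\dots,\lambda_k^0$ therefore label $k$ Robin eigenvalues smaller than $\lambda_k^0+4\sigma/r$. This is the second claim.
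\end{proof}

\begin{remark}
The result on spacings \cite[Theorem 1.4]{RW} follows directly. The form $Q$ represents $O(E/\sqrt{\log E})$ integers up to $E$ \cite{James}. Hence, by Weyl's law and Theorem~\ref{thm:gaps}, the first $k$ eigenvalues (desymmetrized or not) are covered by $o(k)$ intervals of length $4\sigma/r$. For fixed $t>0$, each interval contains at most $1+4\sigma/(rt)$ eigenvalues which are followed by a spacing larger than $t$. So only $o(k)$ of the first $k$ spacings exceed $t$.
\end{remark}

\section{Multiplicities: Proof of Theorem~\ref{thm:main}}

\subsection{The key proposition}

\begin{prop}\label{prop:mono}
If $(x,y),(X,Y)\in\mathcal S$ satisfy $Q(x,y)=Q(X,Y)$ and $x<X$, then $D(x,y)>D(X,Y)$.
\end{prop}

\subsection{Proof of Theorem~\ref{thm:main} assuming Proposition~\ref{prop:mono}}\label{sec:deduction}

Suppose that $\Lambda_{m,n}(\sigma)=\Lambda_{m',n'}(\sigma)$ for two distinct pairs with $m\le n$ and $m'\le n'$. Their frequencies $(x,y)$ and $(X,Y)$ are distinct points of $\mathcal S$ with $Q(x,y)=Q(X,Y)$. As $Q$ is strictly increasing in each variable on the positive quadrant, $x\ne X$, and we may assume that $x<X$. By \eqref{identity},
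\begin{equation}\label{difference}
\pi^2\big(Q(m,n)-Q(m',n')\big)=D(x,y)-D(X,Y).
\end{equation}
The right side is positive by Proposition~\ref{prop:mono}, and is less than $9s=27r\sigma$ by Lemma~\ref{lem:identity}. Therefore
\[
0<Q(m,n)-Q(m',n')<\frac{27r\sigma}{\pi^2}.
\]
The middle term is an integer, so this is impossible if $\sigma\le\pi^2/(27r)$.

For general $\sigma$, an eigenvalue of multiplicity $j$ in the desymmetrized spectrum yields $j$ distinct integers $Q(m,n)$, any two of which differ by less than $27r\sigma/\pi^2$. Hence $j\le\lceil 27r\sigma/\pi^2\rceil$. \qed

\subsection{Proof of Proposition~\ref{prop:mono}}

Write $Z=X+Y$. Since $Q$ is strictly increasing in each variable, $x<X$ forces $Y<y$. Then $0\le Y-X<y-x$, so the second expression for $Q$ in \eqref{Q} forces $z<Z$. Thus
\begin{equation}\label{order}
x<X\le Y<y<z<Z,
\end{equation}
and the last of these inequalities says that $X-x>y-Y$.

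Let $f$ be either $\theta$ or $\psi$. By Lemma~\ref{lem:convex}, $|f'|=-f'$ is positive and decreasing, so
\[
f(x)-f(X)\ge (X-x)\,|f'(X)|>(y-Y)\,|f'(Y)|\ge f(Y)-f(y).
\]
Hence
\[
f(x)+f(y)>f(X)+f(Y),\qquad\text{and also}\qquad f(z)>f(Z).
\]
As $\theta$ is positive, the first two terms of \eqref{D} are therefore larger at $(x,y)$ than at $(X,Y)$. So is the third, because \eqref{order} gives
\[
\theta(x)-\theta(y)>\theta(X)-\theta(Y)\ge0 .
\]
This proves the proposition, and with it Theorem~\ref{thm:main}. \qed

\section{The optimal range: Proof of Theorem~\ref{thm:sharp}}

Let $a\in(0,\pi/2)$ be the solution of $2a\tan a=s$, so that $\theta(2a)=a$, and set
\[
\omega(\sigma)=3(s-a^2)=3(2a\tan a-a^2).
\]
The right side increases strictly from $0$ to $\infty$ as $a$ runs over $(0,\pi/2)$. Hence $\sigma_*$ is well defined, and $\omega(\sigma)>\pi^2$ exactly when $\sigma>\sigma_*$.

Let $(x,y)$ be the frequency of $(m,n)$, with $m\le n$. Expanding the squares in \eqref{D} and inserting $\psi(x)=s-M(\pi m+2M-N+K)$ gives
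\begin{equation}\label{D2}
\tfrac13D(x,y)=s-M(\pi m+M)+\psi(y)+\psi(z)+Q(N,K).
\end{equation}
We will also use that $K<N\le M$, and that $t\theta(t)=s-\psi(t)$ is strictly increasing.

\subsection{Simplicity up to $\sigma_*$}

Suppose that two eigenvalues coincide, and keep the notation of \S\ref{sec:deduction}. The left side of \eqref{difference} is at least $\pi^2$. To conclude that $\sigma>\sigma_*$, it therefore suffices to show that
\begin{equation}\label{osc}
D(x,y)-D(X,Y)<\omega(\sigma).
\end{equation}
We bound the terms of \eqref{D2} in turn.

First, $M(\pi m+M)\ge a^2$. This is clear if $M\ge a$. If $M<a$ then $x>2a$, and since $x<\pi m+2M$ by \eqref{xy}, we get
\[
2M(\pi m+M)>x\theta(x)>2a\,\theta(2a)=2a^2 .
\]

Second, $\psi(y)+\psi(z)<\psi(X)+\psi(Y)$ by \eqref{order}.

Third, $z^2>Q(x,y)=Q(X,Y)\ge\frac34Z^2$, so $z>\frac34Z$. Together with $Z\theta(Z)>z\theta(z)$, this gives $\theta(Z)>\frac34K$. Since $K<N<\theta(Y)\le\theta(X)$, we obtain
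\[
Q(N,K)<\big(N+\tfrac34K\big)^2<\tfrac14\big(\theta(X)+\theta(Y)+2\theta(Z)\big)^2 .
\]

Inserting the three bounds in \eqref{D2} and comparing with \eqref{D} gives $\frac13D(x,y)<s-a^2+\frac13D(X,Y)$, which is \eqref{osc}.

\subsection{Degeneracies beyond $\sigma_*$}

As in the construction of degeneracies for rectangles in \cite{RWrect}, we compare a pair on the axis with a pair far from it. Fix $\sigma>\sigma_*$. Let $n,k\to\infty$ through positive solutions of Pell's equation $n^2-3k^2=1$, so that $Q(0,n)-Q(k,k)=1$. Note that $\theta(t)$ and $\psi(t)$ tend to $0$ as $t\to\infty$.

For the pair $(k,k)$ we have $x,y\to\infty$, so $D\to0$. For the pair $(0,n)$ we have $y,z\to\infty$, so $N,K\to0$. Then $s\cot M-2M=K-N\to0$, which forces $M\to a$, and \eqref{D2} gives $D\to\omega(\sigma)$. Hence by \eqref{identity},
\[
\Lambda_{0,n}(\sigma)-\Lambda_{k,k}(\sigma)\longrightarrow\frac{4}{27r^2}\big(\pi^2-\omega(\sigma)\big)<0 .
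\]
Fix a solution $(n,k)$ for which this difference is negative. By Theorem~\ref{thm:gaps}, the same difference is positive for small values of the parameter.

Each eigenvalue curve is continuous on $(0,\infty)$. Indeed, $x\ge M$ by \eqref{xy}, so $M\tan M\le s$. Thus for bounded $s$ the three angles stay in a compact subset of $[0,\pi/2)$, and continuity follows from the uniqueness of the solution of \eqref{secular}.

Consequently $\Lambda_{0,n}$ and $\Lambda_{k,k}$ meet at some parameter below $\sigma$, which exceeds $\sigma_*$ by the previous subsection. Since $\sigma>\sigma_*$ was arbitrary, Theorem~\ref{thm:sharp} follows. \qed

\end{document}
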